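\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\bs}{\backslash}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Modular functions on Shimura varieties and class fields]{Modular functions on Shimura varieties and the class fields of their CM values}
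\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 11F41, 11F46}

\begin{abstract}
We prove a primitive element theorem for CM values on every connected Shimura variety. Outside finitely many proper special subvarieties, a modular function takes the same value at two CM points only if one of its symmetries forces it to. One exceptional set serves all quotients of modular forms of a given weight over a given number field. In sufficiently large weight, a Zariski general such quotient has no exceptions: like the $j$-function, it generates the field of definition of every CM point. As applications, each twisted Borcherds product $\tilde\Psi_m$ of Bruinier and Yang generates all but finitely many of the class fields they considered, and one explicit Igusa invariant separates all but finitely many simple principally polarized CM abelian surfaces.
\end{abstract}

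\maketitle

\section{Introduction}

The theory of complex multiplication attaches a class field to each CM point of a Shimura variety, and generates it by the values of all arithmetic modular functions at that point \cite{Sh,De}. On the modular curve one function is enough, because $j$ is injective. In higher dimension the level sets of a function are hypersurfaces, and geometry gives no reason why one value should suffice.

Bruinier and Yang \cite{BY} took up this problem for Hilbert modular surfaces of prime discriminant. They constructed a family of twisted Borcherds products $\tilde\Psi_m$, and showed that the CM values of $\tilde\Psi_1$ and $\tilde\Psi_2$ together generate a subfield of bounded index in the class field. They asked whether one value generates the whole field. Here we treat this question for arbitrary functions on arbitrary Shimura varieties.

Let $S=\Gamma\bs\D$ be a connected Shimura variety, with its canonical model over a number field $k$. We regard $\Gamma$ as a subgroup of the group $\Aut(\D)$ of holomorphic automorphisms. The $\Q$-simple factors of the adjoint group give a decomposition $\D=\D_1\times\dots\times\D_r$. For Hilbert and Siegel modular varieties $r=1$. We write $k(x)$ for the field of definition of a CM point $x$. Over the composite of $k$ with the reflex field of $x$, it generates the class field described by Shimura's reciprocity law.

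By a \emph{space of modular forms} we mean a finite-dimensional $k$-vector space of sections of a line bundle on $S$ over $k$. Every element of $k(S)$ is a quotient of two elements of such a space. For a rational function $f$ we put
\[
\Gamma_f=\{g\in\Aut(\D);\; f\circ g=f\}\supset\Gamma .
\]

\begin{theorem}\label{thm:main}
Let $W$ be a space of modular forms on a connected Shimura variety $S$ over $k$. There is a finite union $\Sigma$ of proper special subvarieties of $S$ such that the following holds for all non-zero $u,v\in W$ and all CM points $x,y\notin\Sigma$.
\begin{enumerate}
\item[(i)] The function $f=u/v$ is regular and non-zero at $x$.
\item[(ii)] We have $f(x)=f(y)$ if and only if $x$ and $y$ have the same image in $\Gamma_f\bs\D$.
\item[(iii)] If $f$ depends on each of the $r$ factors of $\D$, then
\[
[k(x):k(f(x))]\le[\Gamma_f:\Gamma]<\infty .
\]
In particular $k(f(x))=k(x)$ if $\Gamma_f=\Gamma$.
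\end{enumerate}
\end{theorem}

For $r=1$ the hypothesis of (iii) only says that $f$ is not constant. On the moduli space $\calA_g$ of principally polarized abelian varieties, every non-constant function has $\Gamma_f=\Gamma$ (Corollary \ref{cor:siegel}).

The exceptional set is needed, since a particular $f$ may have zeros and poles along special subvarieties. For a general $f$, however, there are no exceptions.

\begin{theorem}\label{thm:haupt}
Let $S$ be any Shimura variety over $k$, connected or not. Let $W$ be a space of modular forms which has no base points and separates the points of $S$. There is a proper Zariski closed subset $B\subset W\times W$ such that, for $(u,v)\notin B$, the function $f=u/v$ is regular at every CM point and injective on the set of all CM points. Hence
\[
k(f(x))=k(x)\qquad\text{for every CM point $x$ of $S$.}
\]
\end{theorem}

Such spaces $W$ exist because $S$ is quasi-projective. So every Shimura variety carries, over its reflex field, a function that generates class fields in the way $j$ does. Notice that $W$ is countable, and that infinitely many pairs of CM points impose conditions on $(u,v)$. The theorem says that these follow from finitely many conditions.

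We give two applications to explicit functions. For the first we use the notation of \cite[Section 6]{BY}. Let $p\equiv1\pmod4$ be a prime, $F=\Q(\sqrt p)$ and $X=\Sl_2(\calO_F)\bs\H^2$. Let $K\supset F$ run through the non-biquadratic quartic CM fields of discriminant $p^2q$, with $q\equiv1\pmod4$ prime. Write $M$ for the Galois closure of $K$, and $L_K$ for the composite of $M$ with the CM class field of the reflex field.

\begin{theorem}\label{thm:hilbert}
Let $W$ be a space of modular forms on $X$ over $F$. For all but finitely many $K$ we have
\[
M(f(z))=L_K
\]
for every point $z\in X$ with CM by $\calO_K$ and every non-constant $f=u/v$ with $u,v\in W$. In particular, for each $m$ we have $M(\tilde\Psi_m(z))=L_K$ for all but finitely many $K$.
\end{theorem}

In the second application the real quadratic field and the endomorphism ring are allowed to vary. Let $\psi_4,\psi_6$ be the Siegel Eisenstein series of degree two with constant term $1$, and let $\chi_{10}$ be Igusa's cusp form \cite{Ig}. Put
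\[
J=\psi_4\psi_6/\chi_{10}\in\Q(\calA_2).
\]

\begin{theorem}\label{thm:igusa}
There are only finitely many pairs of distinct CM points $x,y\in\calA_2$ with simple abelian surfaces such that $J(x)=J(y)$. Consequently, for all but finitely many simple principally polarized CM abelian surfaces, the value of $J$ generates the field of moduli over $\Q$.
\end{theorem}

The deep input to the proofs is the Andr\'e--Oort conjecture, proved by Tsimerman for $\calA_g$ \cite{Ts} and by Pila, Shankar and Tsimerman in general \cite{PST}. Suppose that a non-zero $w\in W$ vanishes at a CM point $x$. Then it vanishes at all conjugates of $x$. So all $N$-tuples of conjugates, where $N=\dim W$, lie on a determinantal hypersurface of $S^N$ which does not depend on $w$. The finitely many maximal special subvarieties of this hypersurface can hold only a small proportion of these tuples, unless $x$ lies in a fixed proper closed subset. By induction, finitely many special subvarieties account for all vanishing at CM points (Theorem \ref{thm:relations}). We apply this on $S\times S$ to the forms $u(x)v(y)-v(x)u(y)$. Theorem \ref{thm:igusa} needs one more idea: a Hilbert modular embedding can be recovered from the way $\chi_{10}$ decays along it at a cusp.

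Several of these ideas have predecessors. Obtaining uniformity from powers of a variety is the method of Scanlon's automatic uniformity \cite{Sc}, and Theorem \ref{thm:relations} is an arithmetic form of it. Cornut \cite{Cor} applied a case of Andr\'e--Oort to tuples of conjugate Heegner points. The bounded index in \cite{BY} comes from a generically finite map to $\mathbb P^1\times\mathbb P^1$, an argument that needs as many functions as the dimension. For the functions $j(z_1)+t\,j(z_2)$ with $t\in\Q$, Bilu, Faye and Zhu \cite{BFZ} proved a completely explicit primitive element theorem. Our results are not explicit in that sense: we do not compute $\Sigma$, $B$ or the finite exceptional sets. Recent work on Hilbert's twelfth problem for totally real fields \cite{DK,RW} concerns class fields that do not come from CM points.

Section \ref{sect:special} collects facts on special subvarieties, and Section \ref{sect:orbits} treats Galois orbits. Theorems \ref{thm:main} and \ref{thm:haupt} are proved in Section \ref{sect:class}, and the two applications in Sections \ref{sect:hilbert} and \ref{sect:siegel}. We end with some open problems.

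\section{Special subvarieties}\label{sect:special}

Number fields are subfields of $\C$, and $\Gal_k=\Gal(\bar\Q/k)$. A \emph{Shimura variety over $k$} is a union, defined over $k$, of geometric components of a canonical model whose reflex field lies in $k$. It is \emph{connected} if it is a single geometric component. Subvarieties are taken over $\C$, and CM point means special point. We use the following standard facts \cite{De,Mi,Mo}.

\begin{enumerate}
\item[(a)] CM points and special subvarieties are defined over $\bar\Q$, and $\Gal_k$ permutes the CM points. A product of Shimura varieties is a Shimura variety, and its CM points are the tuples of CM points.
\item[(b)] A special subvariety $Z\subset S$ is the image of a finite morphism $Y\to S$, defined over a number field, from a connected Shimura variety. A point of $Y$ is a CM point if and only if its image is one.
\item[(c)] Let $S=\Gamma\bs\D$ be connected. Its adjoint group is a product $G=G_1\times\dots\times G_r$ of $\Q$-simple groups, with no $G_i(\R)$ compact. The domain $\D=\prod\D_i$ is a $G(\R)^+$-conjugacy class of homomorphisms $\C^\times\to G(\R)$, and $\Gamma\subset G(\Q)^+$ is arithmetic. The projections induce surjective morphisms $\pi_i:S\to S_i=\Gamma_i\bs\D_i$ of connected Shimura varieties. They are defined over a number field and take CM points to CM points.
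\item[(d)] In the situation of (c), a special subvariety is the image of an orbit $H(\R)^+h$. Here $H\subset G$ is a connected reductive $\Q$-subgroup, and $h\in\D$ factors through $H(\R)$.
\end{enumerate}

We also need two theorems.

\begin{theorem}[Andr\'e--Oort \cite{Ts,PST}]\label{thm:AO}
The Zariski closure of any set of CM points of a Shimura variety is a finite union of special subvarieties.
\end{theorem}

\begin{theorem}\label{thm:finite}
A Shimura variety has only finitely many CM points of bounded degree over $\Q$.
\end{theorem}

For varieties of abelian type, Theorem \ref{thm:finite} is deduced from \cite{Ts} in \cite{OS}. In general, \cite{BSY} and \cite{PST} bound the degree of a CM point from below by a positive power of its discriminant, and there are finitely many CM points of bounded discriminant by \cite{DO}. Theorems \ref{thm:hilbert} and \ref{thm:igusa} involve only varieties of abelian type.

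The next lemma is a form of Goursat's lemma. Let $Y_1,\dots,Y_N$ be connected Shimura varieties. Let $I_a$ index the $\Q$-simple factors $G_\alpha$ of the adjoint group of $Y_a$, and let $I$ be the disjoint union of the $I_a$.

\begin{lemma}\label{lem:goursat}
Let $Z\subset Y_1\times\dots\times Y_N$ be a special subvariety whose projection to each $Y_a$ is Zariski dense. Then there are an equivalence relation on $I$, whose classes meet each $I_a$ at most once, and compatible $\Q$-isomorphisms $\phi_{\alpha\beta}:G_\alpha\to G_\beta$ for $\alpha\sim\beta$, with the following property. The $\phi_{\alpha\beta}$ induce biholomorphic maps $\D_\alpha\to\D_\beta$, and $Z$ is the image of
\[
\Big\{z\in\prod_{\alpha\in I}\D_\alpha;\quad z_\beta=\phi_{\alpha\beta}(z_\alpha)\ \text{ whenever }\alpha\sim\beta\Big\}.
\]
\end{lemma}

\begin{proof}
Write $Z$ as the image of $H(\R)^+h$, and let $\frakh$ be the Lie algebra of $H$ over $\Q$. Fix $a$. Let $\frakg=\bigoplus_{\alpha\in I_a}\frakg_\alpha$, and let $\frakh_a\subset\frakg$ be the image of $\frakh$. We first show that $\frakh_a=\frakg$.

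The projection of $Z$ is constructible and dense, so it contains a non-empty open subset of $Y_a$. Thus countably many translates of the projected orbit cover a non-empty open subset of the domain of $Y_a$, and the projected orbit is open. Let $\frakg_\R=\mathfrak k\oplus\frakp$ be the Cartan decomposition at the $a$-th component of $h$. The subalgebra $\frakh_{a,\R}$ is stable under the Cartan involution and surjects onto $\frakg_\R/\mathfrak k$. So it contains the ideal $\frakp+[\frakp,\frakp]$, which meets every $\frakg_{\alpha,\R}$ non-trivially. The largest ideal of $\frakg_\C$ inside $\frakh_{a,\C}$ is defined over $\Q$, and the $\frakg_\alpha$ are $\Q$-simple. Hence $\frakh_a=\frakg$.

It follows that the centre of $\frakh$ projects to zero for every $a$. So $\frakh$ is a direct sum of $\Q$-simple ideals. Each surjection $\frakh\to\frakg_\alpha$ is an isomorphism on one of these ideals and vanishes on the others. Write $\alpha\sim\beta$ if the ideal is the same for $\alpha$ and $\beta$. Since $\frakh_a=\frakg$, distinct elements of $I_a$ are inequivalent. For $\alpha\sim\beta$ we obtain an isomorphism $\frakg_\alpha\to\frakg_\beta$, hence an isomorphism $\phi_{\alpha\beta}$ of adjoint groups, and $H$ is defined by the equations $g_\beta=\phi_{\alpha\beta}(g_\alpha)$. As $h$ factors through $H(\R)$, its orbit is the stated set.
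\end{proof}

\begin{corollary}\label{cor:graphs}
Let $S=\Gamma\bs\D$ be connected, and let $Z\subset S\times S$ be a special subvariety with both projections dense. Then $Z$ is a union of images of graphs of elements of $\Aut(\D)$.
\end{corollary}

\begin{proof}
By the lemma, $Z$ is the image of the set of $(z,z')$ with $z'_{\epsilon(i)}=\phi_i(z_i)$ for $i\in E$. Here $E\subset\{1,\dots,r\}$, the map $\epsilon:E\to\{1,\dots,r\}$ is injective, and $\phi_i:\D_i\to\D_{\epsilon(i)}$ is biholomorphic. Counting the factors in each biholomorphism class, we can extend $\epsilon$ to a permutation with $\D_i\cong\D_{\epsilon(i)}$ for all $i$. Let $(z,z')$ be a point of the set. Since the domains are homogeneous, for $i\notin E$ we can choose a biholomorphic map $\phi_i$ with $\phi_i(z_i)=z'_{\epsilon(i)}$. Together the $\phi_i$ form an automorphism of $\D$ whose graph lies in the set and contains $(z,z')$.
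\end{proof}

\section{Galois orbits of CM points}\label{sect:orbits}

\begin{proposition}\label{prop:tuples}
Let $S$ be a connected Shimura variety over $k$, let $V\subsetneq S^N$ be Zariski closed, and let $n\ge1$. There is a Zariski closed $S'\subsetneq S$ with the following property. If $x\notin S'$ is a CM point and $[k':k]\le n$, then there are $\sigma_1,\dots,\sigma_N\in\Gal_{k'}$ with
\[
(\sigma_1x,\dots,\sigma_Nx)\notin V .
\]
\end{proposition}

\begin{proof}
We may replace $k$ by a finite extension $k_1$, and $k'$ by $k'k_1$. So assume that the maps $\pi_i:S\to S_i$ are defined over $k$. By Theorem \ref{thm:AO}, the CM points of $V$ lie in finitely many special subvarieties $Z_1,\dots,Z_s\subsetneq S^N$. Call $Z_l$ \emph{dominant} if its $N$ projections to $S$ are dense.

Suppose that $Z_l$ is dominant. As $Z_l\ne S^N$, some class in Lemma \ref{lem:goursat} has at least two elements. So there are positions $a\ne b$ such that the $j$-th component in position $b$ is the image of the $i$-th component in position $a$ under a $\Q$-isomorphism $\phi:G_i\to G_j$. The arithmetic groups $\phi(\Gamma_i)$ and $\Gamma_j$ are commensurable. Hence there is a constant $c$ such that
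\begin{equation}\label{eq:few}
\text{for $(x_1,\dots,x_N)\in Z_l$, the point $\pi_i(x_a)$ leaves at most $c$ choices for $\pi_j(x_b)$.}
\end{equation}
We use the same $c$ for all dominant $Z_l$.

Let $S'$ be the union of the following sets:
\begin{itemize}
\item the closures of the non-dense projections of the $Z_l$, and their $\Gal_k$-conjugates;
\item the fibres $\pi_j^{-1}(y)$, for all $j$ and all CM points $y\in S_j$ with $[k(y):k]\le nsc$.
\end{itemize}
By (a) and Theorem \ref{thm:finite}, these are finitely many proper closed subsets of $S$.

Let $x\notin S'$ be a CM point. Choose $\sigma_1,\dots,\sigma_N$ independently with respect to Haar measure on $\Gal_{k'}$, and put $P=(\sigma_1x,\dots,\sigma_Nx)$. The point $P$ never lies on a non-dominant $Z_l$. For a dominant $Z_l$, take $a,b,i,j$ as in \eqref{eq:few}. Once $\sigma_a$ is fixed, $\pi_j(\sigma_bx)$ is uniformly distributed on the $\Gal_{k'}$-orbit of $\pi_j(x)$, which has more than $sc$ elements. So $P\in Z_l$ with probability less than $1/s$. Therefore some $P$ lies on no $Z_l$. Being a CM point, it does not lie on $V$.
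\end{proof}

\begin{theorem}\label{thm:relations}
Let $W$ be a space of modular forms on a Shimura variety $S$ over $k$, and let $n\ge1$. There is a finite set $\calZ$ of special subvarieties of $S$ such that every CM point $x$ lies on some $Z(x)\in\calZ$ with the following property. If $[k':k]\le n$ and $w\in W\otimes_kk'$ vanishes at $x$, then $w$ vanishes identically on $Z(x)$.
\end{theorem}

\begin{proof}
Let $Z\subset S$ be special. We claim that $Z(x)=Z$ has the required property for all CM points $x\in Z$ outside a proper closed subset of $Z$. By Theorem \ref{thm:AO}, the remaining CM points of $Z$ lie on finitely many special subvarieties of smaller dimension. Starting from the components of $S$, the theorem follows from the claim by induction on the dimension.

Choose $\rho:Y\to Z$ as in (b), defined over a number field $k_1\supset k$. Let $w_1,\dots,w_N$ be a basis of $\rho^*(W\otimes_k\C)$. If $N=0$, the claim is clear. Otherwise put
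\[
V=\{(y_1,\dots,y_N)\in Y^N;\;\det(w_i(y_j))=0\}.
\]
This is a proper closed subset, because the $w_i$ are linearly independent. Let $Y'\subsetneq Y$ be given by Proposition \ref{prop:tuples} over $k_1$. Since $\rho$ is finite, $\rho(Y')$ is a proper closed subset of $Z$.

Let $x=\rho(y)$ be a CM point outside $\rho(Y')$, and let $w\in W\otimes_kk'$ vanish at $x$. Then $\rho^*w$ vanishes at all conjugates of $y$ over $k'k_1$. Some $N$-tuple of these conjugates lies outside $V$. Hence $\rho^*w=0$, which proves the claim.
\end{proof}

We note an analogue of the finiteness of the set of singular moduli of given degree. It needs no hypothesis on the function.

\begin{corollary}
Let $f$ be a rational function over $k$ on a Shimura variety, and let $n\ge1$. Among the values of $f$ at the CM points where it is regular, only finitely many have degree at most $n$ over $k$.
\end{corollary}

\begin{proof}
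The locus where $f$ is regular is covered by finitely many open sets $\{v\ne0\}$ on which $f=u/v$, with modular forms $u,v$. Fix one of them, and apply Theorem \ref{thm:relations} to the span of $u$ and $v$. If $v(x)\neq0$ and $t=f(x)$ has degree at most $n$, then $u-tv$ vanishes on $Z(x)$, while $v$ does not. So $Z(x)$ determines $t$.
\end{proof}

\section{Class fields}\label{sect:class}

\begin{lemma}\label{lem:symmetry}
Let $f$ be a rational function on a connected Shimura variety $\Gamma\bs\D$ which depends on each factor $\D_i$. Then $[\Gamma_f:\Gamma]<\infty$.
\end{lemma}

\begin{proof}
The group $\Gamma_f$ is closed in $\Aut(\D)$, and its Lie algebra is normalized by the lattice $\Gamma$. By the Borel density theorem this Lie algebra is an ideal. Suppose that it is non-zero. Then $\Gamma_f$ contains a simple factor of $\Aut(\D_i)^0$ for some $i$. It also contains $\Gamma\cap G_i(\Q)$, which is an irreducible lattice in $\Aut(\D_i)^0$. These two subgroups generate a dense subgroup of $\Aut(\D_i)^0$. So $f$ does not depend on $\D_i$, a contradiction. Thus $\Gamma_f$ is discrete, and it contains the lattice $\Gamma$ with finite index.
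\end{proof}

For the next two proofs we apply Theorem \ref{thm:relations} twice, with $n=1$. The space $W$ on $S$ gives a finite set $\calZ_1$, and the space $W\otimes W$ on $S\times S$ gives a finite set $\calZ_2$. For $u,v\in W$ we define an element of $W\otimes W$ by
\[
[u,v](x,y)=u(x)v(y)-v(x)u(y).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the members of $\calZ_1$ other than $S$, and the closures of the non-dense projections of members of $\calZ_2$. Let $\Sigma_0$ be the union of these and of their $\Gal_k$-conjugates. It is a proper closed subset of $S$. Let $\Sigma$ be the closure of the set of CM points of $\Sigma_0$. It is stable under $\Gal_k$, and it is a finite union of proper special subvarieties by Theorem \ref{thm:AO}.

If $x\notin\Sigma$ is a CM point, then $Z(x)=S$. So no non-zero element of $W$ vanishes at $x$. This proves (i).

Let $x,y\notin\Sigma$ be CM points with $f(x)=f(y)$. Then $[u,v]$ vanishes at $(x,y)$, hence on $Z(x,y)\in\calZ_2$. Both projections of $Z(x,y)$ are dense, since $x,y\notin\Sigma_0$. By Corollary \ref{cor:graphs}, there is $g\in\Aut(\D)$ such that the image of its graph contains $(x,y)$ and lies in $Z(x,y)$. The vanishing of $[u,v]$ on this image says that $f\circ g=f$. So $x$ and $y$ have the same image in $\Gamma_f\bs\D$. The converse is clear, and (ii) follows.

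Finally, the orbit of $x$ under $\Gal_{k(f(x))}$ has $[k(x):k(f(x))]$ elements. They are CM points outside $\Sigma$ at which $f$ takes the same value. By (ii) they lie in one fibre of $\Gamma\bs\D\to\Gamma_f\bs\D$. Such a fibre has at most $[\Gamma_f:\Gamma]$ points, and this index is finite by Lemma \ref{lem:symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haupt}]
Let $B$ be the set of pairs $(u,v)$ which satisfy one of the following finitely many conditions:
\begin{itemize}
\item $v$ vanishes on a member of $\calZ_1$;
\item $[u,v]$ vanishes on a member of $\calZ_2$ that is not contained in the diagonal.
\end{itemize}
Each condition defines a closed subset of $(W\otimes_k\C)^2$. It is proper in the first case because $W$ has no base points, and in the second because $W$ also separates points. As $W\times W$ is Zariski dense in $(W\otimes_k\C)^2$, the set $B$ is a proper closed subset of $W\times W$.

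Let $(u,v)\notin B$. If $v$ vanished at a CM point $x$, it would vanish on $Z(x)$, which is excluded. If $f(x)=f(y)$ for CM points $x,y$, then $[u,v]$ vanishes on $Z(x,y)$. So $Z(x,y)$ lies in the diagonal, and $x=y$. For $\sigma\in\Gal_k$ we have $\sigma f(x)=f(\sigma x)$, and $\sigma x$ is a CM point. Hence $\sigma$ fixes $f(x)$ if and only if it fixes $x$.
\end{proof}

\begin{corollary}\label{cor:siegel}
Every non-constant rational function $f$ on $\calA_g$ has $\Gamma_f=\Sp_{2g}(\Z)/\{\pm1\}$. If $W$ is a space of modular forms on $\calA_g$ over $\Q$, and $x$ is a CM point outside the set $\Sigma$ of Theorem \ref{thm:main}, then $\Q(f(x))$ is the field of moduli of $x$ for every non-constant $f=u/v$ with $u,v\in W$.
\end{corollary}

\begin{proof}
The automorphism group of the Siegel space $\H_g$ is $\Sp_{2g}(\R)/\{\pm1\}$, and $\Sp_{2g}(\Z)$ is a maximal discrete subgroup of $\Sp_{2g}(\R)$ \cite{Ra}. Now apply Lemma \ref{lem:symmetry} and Theorem \ref{thm:main}.
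\end{proof}

\section{Hilbert modular surfaces and Borcherds products}\label{sect:hilbert}

We call a CM point of a Hilbert modular surface, or of $\calA_2$, \emph{simple} if its abelian surface is simple. This means that the endomorphism algebra is a non-biquadratic quartic CM field.

\begin{theorem}\label{thm:anyF}
Let $F$ be a real quadratic field with $t$ ramified primes, and let $W$ be a space of modular forms on $X=\Sl_2(\calO_F)\bs\H^2$ over a number field $k$. For all but finitely many simple CM points $z\in X$, every non-constant $f=u/v$ with $u,v\in W$ is regular at $z$ and satisfies
\[
[k(z):k(f(z))]\le2^t .
\]
\end{theorem}

\begin{proof}
The abelian surfaces on a special curve of $X$ have multiplication by a quaternion algebra over $\Q$, possibly split. So no special curve contains a simple CM point, and the set $\Sigma$ of Theorem \ref{thm:main} contains only finitely many of them.

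Every discrete subgroup of $\operatorname{PSL}_2(\R)^2$ containing $\Gamma=\operatorname{PSL}_2(\calO_F)$ lies in the Hurwitz--Maass extension, in which $\Gamma$ has index $2^{t-1}$ \cite[Chapter I.4]{Ge}. Since $\operatorname{PSL}_2(\R)^2$ has index $2$ in $\Aut(\H^2)$, Lemma \ref{lem:symmetry} gives $[\Gamma_f:\Gamma]\le2^t$. The assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
By \cite[Section 6]{BY} we have $M(z)=L_K$, and $[L_K:M]$ is odd; see the proofs of Corollaries 6.2 and 6.3 there. Apply Theorem \ref{thm:anyF} with $k=F$ and $t=1$. For all but finitely many $K$ it gives
\[
[L_K:M(f(z))]\le[F(z):F(f(z))]\le2 .
\]
The left hand side is odd, so it equals $1$. The function $\tilde\Psi_m$ is non-constant and defined over $F$ by \cite[Theorem 1.1]{BY}, so it has the form $u/v$ for a suitable $W$.
\end{proof}

\section{An Igusa invariant}\label{sect:siegel}

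To prove Theorem \ref{thm:igusa} we must show that $J$ acquires no new symmetry on a Humbert surface, and that it distinguishes different Humbert surfaces. We do this at a cusp. Put $e(x)=e^{2\pi ix}$ and $\psi=\psi_4\psi_6$.

We first recall Selling's reduction theory \cite{Con}. A \emph{superbase} is a triple of column vectors $e_1,e_2,e_3$ with sum zero, any two of which form a basis of $\Z^2$. The matrices $e_i\,{}^te_i$ are a basis of the lattice of integral symmetric matrices. We write a symmetric matrix as
\[
\tau=s_1\,e_1{}^te_1+s_2\,e_2{}^te_2+s_3\,e_3{}^te_3 .
\]
The cones $\{s_1,s_2,s_3\ge0\}$ cover the positive definite matrices. Modulo scalars they form the Farey tessellation of the hyperbolic plane. The neighbouring cone across the wall $s_3=0$ has coordinates $(s_1+2s_3,\,s_2+2s_3,\,-s_3)$. Thus
\begin{equation}\label{eq:wall}
\text{across the wall $s_3=0$, the form $s_1+s_2+s_3$ changes by $2s_3$.}
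\end{equation}

The Fourier expansion of $\chi_{10}$ runs over positive definite half-integral matrices $T$. With $q_i=e(s_i)$ we have $e(\operatorname{tr}T\tau)=\prod_iq_i^{T[e_i]}$, and all three exponents are at least $1$. We normalize $\chi_{10}$ so that the terms with diagonal $(1,1)$ are
\[
e(\tau_{11}+\tau_{22})\big(e(\tau_{12})-2+e(-\tau_{12})\big).
\]
As $\chi_{10}$ is invariant under $\operatorname{GL}_2(\Z)$, for every superbase we get
\begin{equation}\label{eq:chi}
\chi_{10}(\tau)=q_1q_2q_3\big((1-q_3)^2+\text{terms divisible by $q_1$ or $q_2$}\big).
\end{equation}
The same holds with the indices permuted.

Call a map $\iota:\H^2\to\H_2$ \emph{standard} if
\[
\iota(z)=z_1\,v_1{}^tv_1+z_2\,v_2{}^tv_2+C,
\]
where $C$ is real symmetric, and $v_1,v_2\in\R^2$ are linearly independent vectors, neither of which is proportional to a rational vector.

\begin{lemma}\label{lem:cusp}
If $\iota$ is standard, then $J\circ\iota$ is a non-constant meromorphic function. If $\iota,\iota'$ are standard and $J\circ\iota=J\circ\iota'$, then $\iota'=\gamma\circ\iota$ for some $\gamma\in\Sp_4(\Z)$.
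\end{lemma}

\begin{proof}
Modulo scalars, the matrices $y_1v_1{}^tv_1+y_2v_2{}^tv_2$ with $y\in\R_{>0}^2$ form a geodesic with irrational end points. It crosses an infinite sequence of Farey triangles, entering and leaving each through two different sides. This divides $\R^2_{>0}$ into sectors. For a given sector let $\ell_i=s_i\circ\iota$ be the corresponding affine functions of $z$, and let $\ell_i^0$ be their linear parts. Define
\[
\lambda(y)=\ell_1^0(y)+\ell_2^0(y)+\ell_3^0(y)
\]
on this sector. By \eqref{eq:wall}, $\lambda$ is continuous on $\R_{>0}^2$, and the sectors are its maximal domains of linearity.

Fix $z\in\H^2$ and $y\in\R^2_{>0}$, put $z_t=z+ity$, and let $t\to\infty$. Then $\psi(\iota(z_t))\to1$. If $y$ is interior to a sector, all three $q_i$ tend to $0$, and \eqref{eq:chi} gives
\begin{equation}\label{eq:decay}
\log|\chi_{10}(\iota(z_t))|=-2\pi t\lambda(y)+O(1).
\end{equation}
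So $\chi_{10}\circ\iota$ is not identically zero, and $J\circ\iota$ is unbounded. This proves the first assertion.

Now assume that
\begin{equation}\label{eq:equal}
\chi_{10}(\iota(z))\,\psi(\iota'(z))=\chi_{10}(\iota'(z))\,\psi(\iota(z)),
\end{equation}
and mark the objects attached to $\iota'$ with a prime. By \eqref{eq:decay} we have $\lambda=\lambda'$, so the two maps have the same sectors. Fix one. Number the two superbases so that $\ell_1^0,\ell_1'^0$ vanish on one boundary ray and $\ell_2^0,\ell_2'^0$ vanish on the other. By \eqref{eq:wall}, the changes of $\lambda$ across the two rays show that $\ell_1^0=\ell_1'^0$ and $\ell_2^0=\ell_2'^0$. The value of $\lambda$ on the sector then gives $\ell_3^0=\ell_3'^0$. Hence $\ell_i=\ell_i'+b_i$ with real constants $b_i$.

Next take $y$ on the first boundary ray. Then $\ell_1(z_t)=\ell_1(z)$ is independent of $t$, while $q_2,q_3\to0$. Evaluate \eqref{eq:equal} at $z_t$, divide by $e(\ell'_1+\ell'_2+\ell'_3)$, and let $t\to\infty$. By \eqref{eq:chi} we obtain\[
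e(b_1+b_2+b_3)\,\big(1-e(b_1)\xi\big)^2=(1-\xi)^2,\qquad\xi=e(\ell_1'(z)).
\]
As $z$ varies, $\xi$ fills an open set. Therefore $b_1+b_2+b_3$ and $b_1$ are integers. The second ray gives $b_2\in\Z$ in the same way. Choose $U\in\operatorname{GL}_2(\Z)$ with $Ue_i=e_i'$. Then
\[
\iota'(z)=U\Big(\iota(z)-\sum_ib_i\,e_i{}^te_i\Big)\,{}^tU,
\]
which is the second assertion.
\end{proof}

Let $F$ be a real quadratic field with basis $\omega_1,\omega_2$ over $\Q$. Take $v_1={}^t(\omega_1,\omega_2)$, let $v_2$ be its conjugate, and put $C=0$. The resulting standard map $\iota_F$ is the usual modular embedding. It is equivariant for a homomorphism $\Sl_2(F)\to\Sp_4(\Q)$. The Humbert surfaces with real multiplication by $F$ are the images of the maps $\mu\circ\iota_F$ with $\mu\in\Sp_4(\Q)$, because all self-adjoint actions of $F$ on the symplectic space $\Q^4$ are conjugate.

\begin{lemma}\label{lem:normal}
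Let $\mu\in\Sp_4(\Q)$, and let $g\in\Aut(\H^2)$ take $(\infty,\infty)$ to a point of $\mathbb P^1(F)$. Then $\gamma\circ\mu\circ\iota_F\circ g$ is standard for some $\gamma\in\Sp_4(\Z)$.
\end{lemma}

\begin{proof}
The group $\Sl_2(F)$ is transitive on $\mathbb P^1(F)$. By equivariance we may therefore assume, after changing $\mu$, that $g$ fixes $(\infty,\infty)$. Then $g$ is $z\mapsto(a_1z_1+c_1,\,a_2z_2+c_2)$ with $a_i>0$ and $c_i\in\R$, possibly followed by the exchange of the variables. So $\iota_F\circ g$ is standard.

The group $\Sp_4(\Z)$ is transitive on rational Lagrangian planes. Hence we can choose $\gamma$ so that $\gamma\mu$ acts by $\tau\mapsto U\tau\,{}^tU+C$, with $U$ and $C$ rational. Such a transformation preserves standard maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:igusa}]
The form $\chi_{10}$ vanishes only at products of elliptic curves \cite{Ig}, so $J$ is regular at the simple CM points. Suppose that there are infinitely many pairs $x\ne y$ of simple CM points with $J(x)=J(y)$. Let $Z\subset\calA_2\times\calA_2$ be a component of positive dimension of their Zariski closure. It is not contained in the diagonal, and $J(x)=J(y)$ holds generically on it. The closures $Z_1,Z_2$ of its projections are special by Theorem \ref{thm:AO}, and they contain simple CM points.

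The Mumford--Tate group of a polarized abelian surface is determined by its endomorphisms \cite{MZ}. The generic endomorphism algebra on $Z_a$ embeds in a non-biquadratic quartic CM field. So it is $\Q$, a real quadratic field, or the CM field itself. Accordingly $Z_a$ is $\calA_2$, a Humbert surface for a real quadratic field, or a point. By Lemmas \ref{lem:cusp} and \ref{lem:normal}, $J$ is non-constant on $Z_a$ unless $Z_a$ is a point. If one of $Z_1,Z_2$ were a point, then $J$ would be constant on the other, and $Z$ would be a point. So both have positive dimension.

Choose finite maps $Y_a\to Z_a$ as in (b). The adjoint group of $Y_a$ is $\Q$-simple, namely $\operatorname{PGSp}_4$ or $\operatorname{Res}_{F_a/\Q}\operatorname{PGL}_2$. Lifting our pairs and applying Theorem \ref{thm:AO}, we find a special subvariety $\tilde Z\subset Y_1\times Y_2$ which maps onto $Z$. Its projections are dense. It is not the whole product, because $J$ is non-constant on $Z_1$. By Lemma \ref{lem:goursat}, it is the image of the graph of a biholomorphic map $g$ induced by a $\Q$-isomorphism of the adjoint groups.

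If $Z_1=Z_2=\calA_2$, then $J\circ g=J$. By Corollary \ref{cor:siegel}, $g$ comes from $\Sp_4(\Z)$. So $Z$ is the diagonal, a contradiction.

Otherwise $Z_a$ is the image of a map $\iota_a=\mu_a\circ\iota_{F_a}$, and $J\circ\iota_1=J\circ\iota_2\circ g$. A $\Q$-isomorphism preserves rational Borel subgroups, so $g$ takes $(\infty,\infty)$ into $\mathbb P^1(F_2)$. By Lemmas \ref{lem:normal} and \ref{lem:cusp}, the maps $\iota_1$ and $\iota_2\circ g$ differ by an element of $\Sp_4(\Z)$. So $Z$ lies in the diagonal, again a contradiction. This proves the first assertion.

If $\Q(J(x))\ne\Q(x)$, then $J(\sigma x)=J(x)$ for some conjugate $\sigma x\ne x$. Thus $(x,\sigma x)$ is one of the finitely many exceptional pairs.
\end{proof}

Up to a rational factor, $J$ is the invariant $I_4I_6'/I_{10}$ used in the CM method for curves of genus two \cite{St}. The other invariants are recovered there by interpolation, which requires the class polynomial of $J$ to have simple roots. Theorem \ref{thm:igusa} gives this at once for almost all fields.

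\begin{corollary}
For all but finitely many non-biquadratic quartic CM fields $K$, the polynomial $\prod_A(T-J(A))$ has no multiple root. Here $A$ runs through the isomorphism classes of principally polarized abelian surfaces with CM by $\calO_K$.
\end{corollary}

\section{Further remarks and open problems}

1. Is the exceptional set in Theorem \ref{thm:igusa} empty? Our proof does not list it, since it uses Theorem \ref{thm:AO} only qualitatively.

2. Theorem \ref{thm:haupt} provides many analogues of $j$ on $\calA_g$, but singles out none. Which quotient of theta constants plays the role of $J$ for $g\ge3$?

3. When do the conjugates of $f(x)$ form a normal basis of the class field? In that case traces of $f(x)$ generate all intermediate fields. The relations to be excluded have unbounded length, so Proposition \ref{prop:tuples} does not apply.

4. Our method determines the field generated by a CM value, but says nothing about its prime divisors. In particular it does not bear on \cite[Conjecture 7.1]{BY}.

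\begin{thebibliography}{BFZ}

\bibitem[BFZ]{BFZ} Yu. Bilu, B. Faye and H. Zhu, \emph{Separating singular moduli and the primitive element problem}, Q. J. Math. \textbf{71} (2020).

\bibitem[BSY]{BSY} G. Binyamini, H. Schmidt and A. Yafaev, \emph{Lower bounds for Galois orbits of special points on Shimura varieties: a point-counting approach}, Math. Ann. \textbf{385} (2023).

\bibitem[BY]{BY} J. H. Bruinier and T. Yang, \emph{Twisted Borcherds products on Hilbert modular surfaces and their CM values}, Amer. J. Math. \textbf{129} (2007). Numbering as in the arXiv version.

\bibitem[Con]{Con} J. H. Conway, \emph{The Sensual (Quadratic) Form}, Carus Math. Monographs 26, 1997.

\bibitem[Cor]{Cor} C. Cornut, \emph{Non-trivialit\'e des points de Heegner}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002).

\bibitem[DK]{DK} S. Dasgupta and M. Kakde, \emph{Brumer--Stark units and explicit class field theory}, Duke Math. J. \textbf{173} (2024).

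\bibitem[DO]{DO} C. Daw and M. Orr, \emph{Heights of pre-special points of Shimura varieties}, Math. Ann. \textbf{365} (2016).

\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, 1979.

\bibitem[Ge]{Ge} G. van der Geer, \emph{Hilbert Modular Surfaces}, Springer, 1988.

\bibitem[Ig]{Ig} J. Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Mi]{Mi} J. S. Milne, \emph{The action of an automorphism of $\C$ on a Shimura variety and its special points}, in: Arithmetic and Geometry I, Progr. Math. 35, 1983.

\bibitem[Mo]{Mo} B. Moonen, \emph{Linearity properties of Shimura varieties I}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[MZ]{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. \textbf{315} (1999).

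\bibitem[OS]{OS} M. Orr and A. N. Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. \textbf{154} (2018).

\bibitem[PST]{PST} J. Pila, A. N. Shankar and J. Tsimerman, \emph{Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture}, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788.

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Ra]{Ra} K. G. Ramanathan, \emph{Discontinuous groups II}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1964).

\bibitem[Sc]{Sc} T. Scanlon, \emph{Automatic uniformity}, Int. Math. Res. Not. (2004), no. 62.

\bibitem[Sh]{Sh} G. Shimura, \emph{Abelian Varieties with Complex Multiplication and Modular Functions}, Princeton University Press, 1998.

\bibitem[St]{St} M. Streng, \emph{Computing Igusa class polynomials}, Math. Comp. \textbf{83} (2014).

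\bibitem[Ts]{Ts} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\calA_g$}, Ann. of Math. (2) \textbf{187} (2018).

\end{thebibliography}

\end{document}
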